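\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zhat}{\widehat\ZZ}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\slt}{\mathfrak{sl}_2}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{A short proof of Zywina's bounds for Serre's open image theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The adelic Galois image of a non-CM elliptic curve over $\QQ$ has finite index in $\GL_2(\Zhat)$. Zywina bounded this index in terms of the height of the curve, and in terms of its primes of bad reduction with and without GRH. We give a short proof of all three bounds, with effective constants. The index is at most a constant times $M^{15}$, where $M$ is the largest modulus for which Galois stabilizes a line of trace zero matrices. One $\ell$-adic argument covers small and large primes alike. It needs no classification of $\ell$-adic images, no structure theory of pro-$\ell$ groups, and no appeal to the Mordell conjecture.
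\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main theorem}
Throughout, $E$ is an elliptic curve over $\QQ$ without complex multiplication. The group $\Gal_\QQ=\Gal(\Qbar/\QQ)$ acts on its torsion subgroups $E[n]$, and compatible bases for them give a representation
\[
\rho_E\colon \Gal_\QQ\to\GL_2(\Zhat)
\]
whose determinant is the cyclotomic character. Write $G$ for the image of $\rho_E$ and $G_\ell$ for the projection of $G$ to $\GL_2(\ZZ_\ell)$. Serre \cite{Se72} showed that $G$ is open. Our purpose is to give a simpler proof of the following quantitative form of his theorem, due to Zywina \cite[Theorem~1.1]{Zy}.

\begin{thm}\label{T:main}
Denote by $h(j_E)$ the logarithmic height of the $j$-invariant of $E$, by $N$ the product of its primes of bad reduction, and by $\omega(N)$ the number of these primes. The following hold with effectively computable absolute constants $C$ and $\gamma$.
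\begin{enumerate}
\item $[\GL_2(\Zhat):G]\le C\max\{1,h(j_E)\}^{\gamma}$.
\item $[\GL_2(\Zhat):G]\le C\big(68N(1+\log\log N)^{1/2}\big)^{24\omega(N)}$.
\item Under the Generalized Riemann Hypothesis (GRH) for Dedekind zeta functions,
\[
[\GL_2(\Zhat):G]\le \big(C(\log N)(\log\log 2N)^3\big)^{24\omega(N)}.
\]
\end{enumerate}
\end{thm}

\subsection{Background and overview}
Zywina separates the primes into two classes. For $\ell>17$ with $\ell\ne37$, he compares $G_\ell$ with normalizers of Cartan subgroups modulo $\ell^n$ through a case analysis of the congruence filtration. For the other primes he applies Faltings' theorem to modular curves, which makes his constants ineffective. He then joins the primes by passing to an auxiliary field and using Goursat's lemma.

Lombardo \cite{Lo} proved an effective form of (i) over every number field by extending Pink's theory of pro-$\ell$ subgroups of $\SL_2(\ZZ_\ell)$. Chen \cite{Ch} has improved those estimates, working with the algebra spanned by the Galois image over an extension field; he uses Pink's theorem for odd $\ell$ and a separate analysis for $\ell=2$. Over $\QQ$, Furio \cite{Fu} refined Zywina's classification and obtained effective forms of (i) and (ii) with much better exponents. Bisatt, Furio and Lombardo \cite{BFL} reach $\gamma=2+\epsilon$ with $p$-adic Hodge theory.

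We make no attempt to determine $G_\ell$. Instead we measure how far its adjoint representation is from being irreducible. Let $\slt(R)$ be the module of trace zero $2\times2$ matrices over a ring $R$. A \emph{stable line modulo $n$} is a cyclic subgroup of $\slt(\ZZ/n\ZZ)$ of order $n$ that is stable under conjugation by $G$. To absorb the numerical constants that occur, we put
\[
D=6000!\,.
\]
Commutator subgroups are always taken to be closed.

\begin{prop}\label{P:local}
Let $M$ be a positive integer divisible by every $n$ for which there is a stable line modulo $n$. For each prime $\ell\mid DM$, the group $[G_\ell,G_\ell]$ contains all $A\in\SL_2(\ZZ_\ell)$ with $A\equiv I\pmod{D^6M^5}$.
\end{prop}

The proof, given in \S\ref{S:group}, has two steps. Ramification at $\ell$ supplies one element of $[G_\ell,G_\ell]$ that is close, but not too close, to $I$. Near $I$ the group law is additive, so the conjugates of this element generate a $G_\ell$-stable lattice in $\slt(\ZZ_\ell)$. Since the rank is three, such a lattice is large unless there is a stable line to a high modulus.

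In \S\ref{S:proof} we join the primes dividing $DM$ by Lagrange's theorem, and obtain the following.

\begin{prop}\label{P:index}
For $M$ as in Proposition~\ref{P:local}, we have $[\GL_2(\Zhat):G]\le D^{18}M^{15}$.
\end{prop}

It remains to bound $M$. Up to a bounded change of modulus, Galois acts on each primary part of a stable line through a quadratic character. This lets us use, as Zywina does, the method of Serre and Kraus (\S\ref{S:quadratic}) and that of Masser and W\"ustholz (\S\ref{S:MW}). The plan of bounding the index by a power of a single integer is also Zywina's.

\begin{remark}
We use four deep results: the bound of Mazur and Kenku for rational cyclic isogenies, the isogeny theorem for (i), modularity for (ii), and a consequence of the effective Chebotarev theorem for (iii). Each has a counterpart in \cite{Zy}, where the first is needed only for prime degrees. We use no result of \cite{Zy} itself. The stronger exponents of \cite{Fu,BFL} are not recovered.
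\end{remark}

All constants $c$, $\kappa$, and those implied by $\ll$, are absolute and effectively computable.

\section{Group theory}\label{S:group}

Fix any prime $\ell$ and put $d=\ord_\ell(D)$; thus $d=0$ for $\ell>6000$. An element of a free $\ZZ_\ell$-module is \emph{primitive} if it is non-zero modulo $\ell$. Let $\Gamma(\ell^n)$ be the kernel of $\SL_2(\ZZ_\ell)\to\SL_2(\ZZ/\ell^n\ZZ)$.

\subsection{Two properties of $G_\ell$}
The curve enters this section only through the next two lemmas. The first, with better constants, is due to Lombardo and Tronto \cite[\S5]{LT}, who also use complex conjugation.

\begin{lemma}\label{L:span}
The $\ZZ_\ell$-span $\Lambda$ of $G_\ell$ contains $D\cdot M_2(\ZZ_\ell)$.
\end{lemma}
\begin{proof}
By Mazur \cite{Maz} and Kenku \cite{Ke}, a Galois stable finite cyclic subgroup of $E(\Qbar)$ has order at most $163$. Let $v\in\ZZ_\ell^2$ be primitive. If the cyclic module $\ZZ_\ell^2/\Lambda v$ maps onto $\ZZ/\ell^n\ZZ$, then $v$ generates a Galois stable subgroup of $E[\ell^n]$ of order $\ell^n$. So this module has order at most $163$, and $\Lambda v\supseteq \frac D2\ZZ_\ell^2$.

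A complex conjugation $\tau\in G_\ell$ has primitive eigenvectors $v_\pm$ with eigenvalues $\pm1$. Given $Y\in M_2(\ZZ_\ell)$, choose $\lambda_\pm\in\Lambda$ with $\lambda_\pm v_\pm=\frac D2Yv_\pm$. Then $DY=\lambda_+(I+\tau)+\lambda_-(I-\tau)$, since the two sides agree on $v_+$ and $v_-$.
\end{proof}

The second is a crude ramification estimate in the manner of \cite[\S1]{Se72}; see \cite{LR} for finer ones.

\begin{lemma}\label{L:inertia}
For $n\ge1$, the image of $G_\ell$ in $\PGL_2(\ZZ/\ell^n\ZZ)$ has order at least $\varphi(\ell^n)/96$.
\end{lemma}
\begin{proof}
Let $w$ be this order. The curve $E$ is semistable over $\QQ_\ell(E[3])$ if $\ell\ne3$, and over $\QQ_3(E[4])$ if $\ell=3$ \cite[Proposition~4.7]{Gr}. These fields have degree at most $96$. So there is an extension $K/\QQ_\ell$ of degree at most $96w$ over which $E$ is semistable and Galois acts on $E[\ell^n]$ by scalars. Let $v$ be the valuation with $v(K^\times)=\ZZ$. It suffices to show that $v(\ell)\ge\varphi(\ell^n)$.

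If the reduction over $K$ is ordinary or multiplicative, then inertia acts trivially on a cyclic quotient of $E[\ell^n]$ of order $\ell^n$. As it acts by scalars, it is trivial on $E[\ell^n]$, and hence on $\mu_{\ell^n}$. Thus $K(\mu_{\ell^n})/K$ is unramified and $v(\ell)\ge\varphi(\ell^n)$.

If the reduction is supersingular, then $E[\ell^n]$ lies in the formal group, whose parameter we call $z$. The points $P$ of exact order $\ell^n$ give zeros of the integral power series $[\ell^n](z)/[\ell^{n-1}](z)$, which has constant term $\ell$. By Weierstrass preparation, $\sum_P v(z(P))\le v(\ell)$. The generators of any one cyclic subgroup form a Galois stable set, so they contribute a positive integer to this sum. There are $\ell^{n-1}(\ell+1)>\varphi(\ell^n)$ such subgroups.
\end{proof}

\subsection{Stable lattices}
For the rest of this section, $M$ is as in Proposition~\ref{P:local} and $k=\ord_\ell(M)$.

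\begin{lemma}\label{L:lattice}
Let $L$ be a submodule of finite index in $\slt(\ZZ_\ell)$ that is stable under conjugation by $G_\ell$ and contains a primitive element. Then $L\supseteq 2\ell^{2k}\slt(\ZZ_\ell)$.
\end{lemma}
\begin{proof}
Choose a basis $X_1,X_2,X_3$ of $\slt(\ZZ_\ell)$ such that $L=\langle X_1,\ell^aX_2,\ell^{a+b}X_3\rangle$ with $a,b\ge0$. The reduction of $L$ modulo $\ell^a$ is a stable line, so $a\le k$.

The lattice $\ell^{-a}L\cap\slt(\ZZ_\ell)=\langle X_1,X_2,\ell^{b}X_3\rangle$ is stable as well. So $G_\ell$ preserves the span of $X_1$ and $X_2$ modulo $\ell^b$, and hence the span of $Z=X_1X_2-X_2X_1$ modulo $\ell^b$. In the standard basis of $\slt$, the coordinates of $Z$ are the $2\times2$ minors of $(X_1,X_2)$, each multiplied by $\pm1$ or $\pm2$. One of these minors is a unit, so $Z=\ell^uZ_0$ with $Z_0$ primitive and $u\le\ord_\ell(2)$. If $b>u$, then $Z_0$ spans a stable line modulo $\ell^{b-u}$. Hence $b\le k+\ord_\ell(2)$.
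\end{proof}

\subsection{Proof of Proposition~\ref{P:local}}
Write $H=[G_\ell,G_\ell]$. We are given that $k+d\ge1$, and must show that $H\supseteq\Gamma(\ell^{5k+6d})$.

\medskip\noindent\textbf{Step 1: one element of $H$.}
Put $q=\ell$ if $\ell$ is odd and $q=4$ if $\ell=2$. Suppose that $q\mid\ell^n$, and that every element of $G_\ell$ which is scalar modulo $q$ is also scalar modulo $\ell^n$. The projective images of $G_\ell$ modulo $q$ and modulo $\ell^n$ then have the same order, so Lemma~\ref{L:inertia} gives $\ell^n/2\le96q^3$. Thus $\ell^{n-3}\le1536$, and $n\le d+3$.

Take the largest such $n$. Then $G_\ell$ contains an element $x=\alpha I+\ell^nX$ with $\alpha\in\ZZ_\ell$ and $X$ non-scalar modulo $\ell$. By Lemma~\ref{L:span}, some $g\in G_\ell$ has $gX\not\equiv Xg\pmod{\ell^{d+1}}$. Therefore
\[
y:=gxg^{-1}x^{-1}=I+\ell^n(gX-Xg)g^{-1}x^{-1}\in H
\]
lies in $\Gamma(\ell^t)\setminus\Gamma(\ell^{t+1})$ for some $t$ with $n\le t\le n+d\le 2d+3$. Since $q\mid\ell^t$, the binomial theorem shows that $y^{\ell^{i-t}}\in\Gamma(\ell^i)\setminus\Gamma(\ell^{i+1})$ for all $i\ge t$.

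\medskip\noindent\textbf{Step 2: its conjugates.}
For $i\ge t$, the map $I+\ell^iY\mapsto Y \bmod \ell^i$ induces a group isomorphism
\[
\Gamma(\ell^i)/\Gamma(\ell^{2i})\cong\slt(\ZZ/\ell^i\ZZ)
\]
that respects conjugation. Let $L_i\subseteq\slt(\ZZ_\ell)$ be the preimage of the subgroup corresponding to $H\cap\Gamma(\ell^i)$. It is $G_\ell$-stable because $H$ is normal, and it contains a primitive element by Step~1. By Lemma~\ref{L:lattice}, it contains $\ell^f\slt(\ZZ_\ell)$ with $f=2k+d$.

If moreover $i>f$, then $2i\ge i+f+1$, so $H\cap\Gamma(\ell^{i+f})$ maps onto $\Gamma(\ell^{i+f})/\Gamma(\ell^{i+f+1})$. This holds for all $i\ge i_0:=\max\{t,f+1\}$. Since $H$ is closed, it contains $\Gamma(\ell^{i_0+f})$. Finally,
\[
i_0+f\le\max\{2k+3d+3,\ 4k+2d+1\}\le5k+6d,
\]
because $k+d\ge 1$. \qed

\section{Quadratic characters arising from stable lines}\label{S:quadratic}

If $X\in\slt(\ZZ/n\ZZ)$ has additive order $n$ and $a,b\in\ZZ/n\ZZ$, then taking traces shows that
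\begin{equation}\label{E:indep}
aI+bX=0\quad\Longrightarrow\quad 2a=2b=0.
\end{equation}

\begin{lemma}\label{L:character}
Let $d=\ord_\ell(D)$. Suppose that $X\in\slt(\ZZ_\ell)$ spans a stable line modulo $\ell^k$ with $k>3d$, and put $s=k-2d$. Then there is a non-trivial continuous character $\varepsilon_\ell\colon G_\ell\to\{\pm1\}$ such that
\begin{enumerate}
\item $gXg^{-1}\equiv\varepsilon_\ell(g)X\pmod{\ell^s}$ for all $g\in G_\ell$;
\item $\tr(g)\equiv0\pmod{\ell^s}$ whenever $\varepsilon_\ell(g)=-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $gXg^{-1}\equiv\chi(g)X\pmod{\ell^k}$ for a character $\chi\colon G_\ell\to(\ZZ/\ell^k\ZZ)^\times$. Since $X^2=-\det(X)I$, we have $XgX\equiv-\chi(g)\det(X)g\pmod{\ell^k}$. By Lemma~\ref{L:span}, the entries of $D\cdot XYX$ lie in the ideal $(\det X,\ell^k)$ for all $Y\in M_2(\ZZ_\ell)$. As $X$ is primitive, so is $XYX$ for some $Y$. Hence $D\in(\det X,\ell^k)$, and so $\ord_\ell(\det X)\le d$.

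Taking determinants now gives $\chi(g)^2\equiv1\pmod{\ell^{k-d}}$. This congruence holds modulo $4\ell^s\ZZ_\ell$, so $\chi(g)\equiv\pm1$ modulo $2\ell^s\ZZ_\ell$. The sign defines a character $\varepsilon_\ell$ for which (i) holds even modulo $2\ell^s\ZZ_\ell$.

If $\varepsilon_\ell$ were trivial, then $DX$ would commute with all of $M_2(\ZZ_\ell)$ modulo $2\ell^s$ by Lemma~\ref{L:span}, and so would be scalar modulo $2\ell^s$. By \eqref{E:indep} this gives $s\le d$, which is false. If $\varepsilon_\ell(g)=-1$, then the polarized Cayley--Hamilton identity gives
\[
\tr(gX)I+\tr(g)X=gX+Xg\equiv0\pmod{2\ell^s\ZZ_\ell},
\]
and (ii) follows from \eqref{E:indep}.
\end{proof}

We regard $\varepsilon_\ell$ as a character of $\Gal_\QQ$ and as a Dirichlet character. For $p\nmid N$, let $a_p(E)$ be the trace of Frobenius; it satisfies $|a_p(E)|\le2\sqrt p$. The rest of this section follows the method of Serre \cite[\S8.4]{Se81} and Kraus \cite{Kr}, in the form given to it in \cite[\S3]{Zy}.

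\begin{lemma}\label{L:ap}
In Lemma~\ref{L:character}, the character $\varepsilon_\ell$ is unramified at all primes $p\nmid N$. If $p\nmid6N$ and $\varepsilon_\ell(p)=-1$, then $\ell^s\mid a_p(E)$.
\end{lemma}
\begin{proof}
If $p\nmid N\ell$, then the $\ell$-adic representation is unramified at $p$ and Frobenius has trace $a_p(E)$, so Lemma~\ref{L:character}(ii) applies. Now let $p=\ell\nmid N$.

Suppose that $E$ is ordinary at $\ell$. On a decomposition group at $\ell$ we have $\tr=\psi+\psi^{-1}\det$, with $\psi$ an unramified character. Assume that $\varepsilon_\ell(g)=-1$ for some $g$ in this group. For $\sigma$ in the inertia group with $\varepsilon_\ell(\sigma)=1$, the congruences $\tr(g\sigma)\equiv0\equiv\tr(g)$ give $\det\sigma\equiv1\pmod{\ell^s}$. But $\det$ maps inertia onto $\ZZ_\ell^\times$, so $\varphi(\ell^s)\le2$. This contradicts $\ell^s\nmid D$. Hence $\varepsilon_\ell$ is unramified at $\ell$ and $\varepsilon_\ell(\ell)=1$.

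Suppose that $E$ is supersingular at $\ell$. The image of inertia in $\GL_2(\FF_\ell)$ is then the multiplicative group of a subfield $\FF_{\ell^2}\subseteq M_2(\FF_\ell)$ \cite[Proposition~12]{Se72}. Only $\ell-1$ of its $\ell^2-1$ elements have trace zero, whereas at least half would if $\varepsilon_\ell$ were ramified at $\ell$. Also $a_\ell(E)=0$ if $\ell\ge5$.
\end{proof}

\begin{lemma}\label{L:prime}
Let $\varepsilon$ be a non-trivial quadratic character that is unramified at all primes not dividing $N$. There is a prime $p\nmid6N$ with $\varepsilon(p)=-1$, $a_p(E)\ne0$ and $p\le B$, where
\[
B=cN^2\log N\quad\text{unconditionally},\qquad B=c(\log N)^2\quad\text{under GRH}.
\]
\end{lemma}
\begin{proof}
Let $E'$ be the twist of $E$ by $\varepsilon$. We seek a small $p\nmid6N$ with $a_p(E)\ne a_p(E')$. Such primes exist by Chebotarev's theorem: the coset $\varepsilon=-1$ has open image in $\GL_2(\ZZ_2)$ \cite[IV-11]{Se68}, so the trace does not vanish identically on it. In particular, $E$ and $E'$ are not isogenous over $\QQ$.

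Both curves are modular \cite{BCDT}. Removing an Euler factor of degree $\delta$ at $p$ from a newform multiplies the level by $p^\delta$. For an elliptic curve, the sum of $\delta$ and the conductor exponent is $2$ if $p\ge5$, and is at most $8$ if $p\le3$. So
\[
\sum_{(n,6N)=1}a_n(E)q^n\qquad\text{and}\qquad\sum_{(n,6N)=1}a_n(E')q^n
\]
are distinct forms of weight $2$ for $\Gamma_0(6^8N^2)$. By the valence formula, their coefficients differ at some
\[
n\le\tfrac16[\SL_2(\ZZ):\Gamma_0(6^8N^2)]\ll N^2\prod_{p\mid N}(1+1/p)\ll N^2\log N.
\]
By the Hecke relations, they differ at a prime dividing $n$.

Under GRH we use the following sharpening \cite[Theorem~2]{MaW} of a theorem of Serre. If $E_1$ and $E_2$ are non-CM elliptic curves over $\QQ$, not isogenous over $\QQ$, with conductors $N_1$ and $N_2$, then $a_p(E_1)\ne a_p(E_2)$ for some prime $p\nmid N_1N_2$ with $p\ll(\log\operatorname{rad}(2N_1N_2))^2$. Apply this to the twists $E_1$ and $E_2$ of $E$ and $E'$ by a character of order at most $2$ that is ramified at exactly those of the primes $2,3$ which do not divide $N$. Then $E_1$ has bad reduction at every prime dividing $6N$, so $p\nmid 6N$.
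\end{proof}

Suppose that there is a stable line modulo $n$. Let $n_0$ be the product of the prime powers $\ell^s$ that Lemma~\ref{L:character} provides, with $k=\ord_\ell(n)$, for the primes $\ell$ such that $\ord_\ell(n)>3\ord_\ell(D)$. Then
\begin{equation}\label{E:n0}
n\le D^3n_0.
\end{equation}

\begin{prop}\label{P:Serre}
Let $r=\omega(N)$ if $N$ is odd and $r=\omega(N)+1$ if $N$ is even, and let $B$ be as in Lemma~\ref{L:prime}. If there is a stable line modulo $n$, then $n\le D^3(4B)^{r/2}$.
\end{prop}
\begin{proof}
The characters $\Gal_\QQ\to\{\pm1\}$ that are unramified at all $p\nmid N$ form an $\FF_2$-vector space of dimension $r$. Apply Lemma~\ref{L:prime} to a non-trivial one to get a prime $p_1$, pass to the hyperplane $\varepsilon(p_1)=1$, and repeat. We obtain primes $p_1,\dots,p_r\le B$, not dividing $6N$ and with $a_{p_i}(E)\ne0$, such that each non-trivial character in the space is $-1$ at one of them. By Lemma~\ref{L:ap}, $n_0$ divides $\prod_ia_{p_i}(E)$. So $n_0\le(2\sqrt B)^r$, and we conclude by \eqref{E:n0}.
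\end{proof}

\section{The method of Masser and W\"ustholz}\label{S:MW}

We need the isogeny theorem of Masser and W\"ustholz in the following form, which is contained in \cite[Th\'eor\`eme~1.4]{GR}. Here $h_F$ is the stable Faltings height.

\begin{thm}\label{T:isogeny}
If $A$ and $A^*$ are $K$-isogenous abelian surfaces over a number field $K$, then there is a $K$-isogeny $A^*\to A$ of degree at most $c\big([K:\QQ]\max\{1,h_F(A)\}\big)^\kappa$.
\end{thm}

The graph construction below comes from \cite[Lemma~3.2]{MW}. Treating all primes at once over a compositum is an idea of Masser \cite{Mas}.

\begin{prop}\label{P:MW}
If there is a stable line modulo $n$, then $n\ll\max\{1,h(j_E)\}^\kappa$.
\end{prop}
\begin{proof}
Let $X$ generate the line. Let $K$ be the compositum of the quadratic fields cut out by the characters $\varepsilon_\ell$ with $\ell\mid n_0$, so that $[K:\QQ]\le2^{\omega(n_0)}$. By Lemma~\ref{L:character}(i), the action of $X$ on $E[n_0]$ commutes with $\Gal(\Qbar/K)$. Hence the subgroup
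\[
\Delta=\{(P,XP):P\in E[n_0]\}
\]
of $A=E\times E$, which has order $n_0^2$, is defined over $K$. Let $\phi\colon A/\Delta\to A$ be an isogeny given by Theorem~\ref{T:isogeny}.

Since $E$ has no complex multiplication, the composite $A\to A/\Delta\to A$ is given by a matrix $T\in M_2(\ZZ)$, and its degree is $(\det T)^2$. It kills $\Delta$, so each row $(a,b)$ of $T$ satisfies $aI+bX\equiv0\pmod{n_0}$. By \eqref{E:indep}, $2T\equiv0\pmod{n_0}$. Thus $n_0^2\deg\phi=(\det T)^2\ge n_0^4/16$. As $h_F(A)=2h_F(E)\ll\max\{1,h(j_E)\}$ \cite[Proposition~2.1]{Si}, we get
\[
n_0^2\ll2^{\kappa\omega(n_0)}\max\{1,h(j_E)\}^\kappa.
\]
Only boundedly many primes are smaller than $2^\kappa$, so $2^{\kappa\omega(n_0)}\ll n_0$. Now apply \eqref{E:n0}.
\end{proof}

\section{Proofs of Proposition~\ref{P:index} and Theorem~\ref{T:main}}\label{S:proof}

The primes not dividing $DM$ are dealt with by a standard argument of Serre \cite[IV, \S3.4]{Se68}.

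\begin{lemma}\label{L:good}
Let $M$ be as in Proposition~\ref{P:local}. If $\ell\nmid DM$, then $[G,G]$ contains the factor $\SL_2(\ZZ_\ell)$ of $\SL_2(\Zhat)$.
\end{lemma}
\begin{proof}
By Dickson's classification \cite[\S2]{Se72}, a subgroup of $\GL_2(\FF_\ell)$ that does not contain $\SL_2(\FF_\ell)$ lies in a Borel subgroup or in the normalizer of a Cartan subgroup, or has projective image of order at most $60$. In the first two cases it stabilizes a line in $\slt(\FF_\ell)$. For the image of $G$, these cases are excluded by $\ell\nmid M$, and the third by Lemma~\ref{L:inertia} and $\ell>6000$. So $[G,G]$ maps onto the perfect group $\SL_2(\FF_\ell)$.

The simple group $\PSL_2(\FF_\ell)$ is not a quotient of any closed subgroup of $\prod_{p\ne\ell}\SL_2(\ZZ_p)$ \cite[IV-25]{Se68}. Hence the normal subgroup $[G,G]\cap\SL_2(\ZZ_\ell)$ of $[G,G]$ maps onto $\PSL_2(\FF_\ell)$. No proper closed subgroup of $\SL_2(\ZZ_\ell)$ does so \cite[IV-23, Lemmas~2 and~3]{Se68}.
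\end{proof}

For the primes dividing $DM$ we only compare orders. The resulting inequality is also proved, in a different way, in \cite[Proposition~5.3]{Ch}.

\begin{proof}[Proof of Proposition~\ref{P:index}]
Put $Q=D^6M^5$. For $i\ge1$, let $H_i$ be the image of $[G,G]$ in $\SL_2(\ZZ/Q^i\ZZ)$. Take a prime $\ell\mid Q$ and set $e=\ord_\ell(Q)$. By Proposition~\ref{P:local}, the reduction of $H_i$ modulo $\ell^{ie}$ contains $\Gamma(\ell^e)/\Gamma(\ell^{ie})$, a group of order $\ell^{3(i-1)e}$. By Lagrange's theorem, this number divides $|H_i|$. Letting $\ell$ vary, we find that $Q^{3(i-1)}$ divides $|H_i|$. Since $|\SL_2(\ZZ/Q^i\ZZ)|\le Q^{3i}$, the index of $H_i$ is at most $Q^3$ for every $i$.

By Lemma~\ref{L:good}, the closed group $[G,G]$ contains $\prod_{\ell\nmid Q}\SL_2(\ZZ_\ell)$, so its index in $\SL_2(\Zhat)$ is at most $Q^3$. As $\det G=\Zhat^\times$, we conclude that
\[
[\GL_2(\Zhat):G]=[\SL_2(\Zhat):G\cap\SL_2(\Zhat)]\le Q^3=D^{18}M^{15}.\qedhere
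\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The set of $n$ for which there is a stable line modulo $n$ contains $1$, and is finite by Proposition~\ref{P:MW}. It is closed under taking divisors and, by the Chinese remainder theorem, under least common multiples. So Proposition~\ref{P:index} applies to its largest element $M$. Proposition~\ref{P:MW} then gives (i) with $\gamma=15\kappa$.

Proposition~\ref{P:Serre} gives
\begin{equation}\label{E:final}
[\GL_2(\Zhat):G]\le D^{63}(4B)^{15r/2}.
\end{equation}
Recall that $N\ge2$. If $N>2$, then $r\le\frac32\omega(N)$, so the exponent in \eqref{E:final} is at most $\frac{45}4\omega(N)$. Since $45/2<24$, once $N$ exceeds an absolute constant we have $(4B)^{45/4}\le N^{24}$ unconditionally and $(4B)^{45/4}\le(\log N)^{24}$ under GRH. For the finitely many other $N$, the right side of \eqref{E:final} is bounded. Therefore
\[
[\GL_2(\Zhat):G]\ll N^{24\omega(N)},\qquad\text{and under GRH}\qquad[\GL_2(\Zhat):G]\ll(\log N)^{24\omega(N)}.
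\]
These imply (ii) and (iii), because $68(1+\log\log N)^{1/2}\ge1$ and $\log\log2N\ge\log\log4>0$.
\end{proof}

\end{document}
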